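# A SHORT PROOF OF THE CONVERGENCE OF FUNCTIONALS OF SUMS TO LOCAL TIMES OF FRACTIONAL STABLE MOTIONS

Claude

*Autonomous unpublished manuscript*

Let $S_k$ be the partial sums of a linear process with short or fractional memory, whose i.i.d. innovations are attracted to a strictly stable law, so that $\gamma_n^{-1}S_{[nt]}$ converges to a linear fractional stable motion with local time $L(t,x)$. Jeganathan (2004) proved that, under Cramér's condition, the finite-dimensional distributions of $n^{-1}\beta_n\sum_{k\le nt}f(\beta_n(\gamma_n^{-1}S_k+x))$ converge to those of $(\int f)L(t,-x)$ whenever $\beta_n\to\infty$ and $\beta_n/n\to0$, for a class of functions $f$ containing the indicators of bounded intervals. We give a short proof of this theorem in its full generality. One Fourier estimate treats smooth $f$ and also constructs the local time. All other $f$ are reached through a first moment bound. The same argument gives companion results for rougher functions and smoother innovations.

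**1. Introduction.** Let $\xi_j$, $j\in\mathbb Z$, be i.i.d. random variables attracted to a strictly stable law of index $\alpha\in(0,2]$. Put $X_k=\sum_{j\ge0}c_j\xi_{k-j}$ and $S_k=X_1+\dots+X_k$, with $S_0=0$. For the coefficients $c_j$ and norming constants $\gamma_n$ described in Section 2, the process $\gamma_n^{-1}S_{[nt]}$ converges to a linear fractional stable motion (LFSM). The main theorem of Jeganathan (2004), Theorem 2 there, identifies the limit of

$$
\frac{\beta_n}{n}\sum_{k=1}^{[nt]}f\big(\beta_n(\gamma_n^{-1}S_k+x)\big),\qquad \beta_n\to\infty,\quad \frac{\beta_n}{n}\to0, \tag{1}
$$

as a multiple of the local time of the LFSM. The only smoothness asked of the law of $\xi_1$ is Cramér's condition. Our purpose is to give a simpler proof.

For random walks the subject is developed by Fourier methods in Borodin and Ibragimov (1995). Linear processes with a Brownian limit were studied by Akonom (1993) and Park and Phillips (1999). Among later works, Wang and Phillips (2009) argue directly with densities, which need not exist under Cramér's condition. Duffy (2016) obtains convergence uniformly in $x$ when a power of the characteristic function of $\xi_1$ is integrable, and takes the finite-dimensional convergence from Jeganathan (2004). The recent work of Kasparis (2026) also assumes a density. We know of no proof of the full theorem other than the original one.

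That proof estimates the mean square difference between (1) and a Gaussian smoothing of (1), for the given function $f$. Since $f$ may be discontinuous and $S_k$ singular, each term of a double sum has to pass through a two-sided smoothing inequality. We use second moments only for smooth functions, where Fourier inversion applies as it stands. Summing over the time lag before integrating over the frequency $u$ reduces everything to the weight

$$
\min\{1,|u|^{-p}\}+n^{-1},\qquad\text{with some }p>1. \tag{2}
$$

A general $f$ is then approximated in $L^1(\mathbb R)$ by a smooth function that does not depend on $n$. The error is a first moment of a nonnegative function, so a single smooth majorant controls it.

This removes the smoothing inequality, together with its special kernel and its auxiliary scale. It also removes the Gaussian randomization and martingale step, the truncations of the double sum, the bounds on increments of $S_{[nt]}$, and the separate continuous time estimate for the local time.

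Several ingredients are borrowed. The comparison with a Gaussian kernel, the conditioning on past innovations and the bound in Lemma 7 come from Jeganathan (2004); that bound combines Lemmas 12 and 13 there and is proved again below. Treating functions with well-behaved Fourier transforms first is a standard device of local limit theory [see Breiman (1968), Chapter 10, and Borodin and Ibragimov (1995)]. Bounding moments of occupation times by conditional first moments goes back at least to Darling and Kac (1957). Estimates related to Proposition 4(i), under stronger smoothness, appear in Duffy (2016). The mixture decomposition in Lemma 9 is that of Prohorov (1952), and Jeganathan uses it too.

Section 2 gives the setting and the facts quoted from the literature, and Section 3 states the theorems. Section 4 deduces them from Proposition 4, which is proved in Sections 5 and 6. Section 7 contains an example and is not used in the proofs.

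NOTATION. All functions are Borel measurable. We write $h_\lambda(y)=\lambda h(\lambda y)$ and $\widehat h(u)=\int e^{iuy}h(y)\,dy$, and likewise $\widehat\nu$ for a measure $\nu$. The standard normal density is $\phi$, and $\psi(v)=E[e^{iv\xi_1}]$. The supremum and infimum of $h$ on $[y-\delta,y+\delta]$ are $M_{h,\delta}(y)$ and $m_{h,\delta}(y)$. Times $t$ lie in an arbitrary fixed interval $[0,t_0]$. The positive constants $C$ and $d$ may change from line to line, and depend only on the model, on $t_0$ and on the exponent $p$. A constant $C_h$ may depend on $h$ as well.

**2. Preliminaries.** Let $Z_\alpha$ be the Lévy motion of the limiting strictly stable law. For $0<H<1$ and $H\ne1/\alpha$, the LFSM is a measurable version of

$$
\Lambda(t)=\sigma\int_{-\infty}^t\big\{(t-u)_+^{H-1/\alpha}-(-u)_+^{H-1/\alpha}\big\}Z_\alpha(du),\qquad\sigma\ne0.
$$

For $H=1/\alpha<1$ it is $Z_\alpha$ itself. A local time of $\Lambda$ is a measurable process $L$ such that, for each $t$, almost surely

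$$
\int_0^t\mathbb I_B(\Lambda(s))\,ds=\int_BL(t,x)\,dx\qquad\text{for all Borel sets }B. \tag{3}
$$

This determines $L(t,x)$ only for almost every $x$. The version meant in Jeganathan (2004), and here, is the one for which

$$
L(t,x)=\lim_{\eta\downarrow0}\frac1\eta\int_0^t\mathbb I_{[x,x+\eta)}(\Lambda(s))\,ds\quad\text{in }\mathbf L^2,\text{ for all }t\text{ and }x. \tag{4}
$$

Its existence will be proved in Lemma 6.

The domain of attraction assumption implies that $D(v)=1-|\psi(v)|$ varies regularly at $0$ with index $\alpha$. The norming constants $b_n$ of $\xi_1+\dots+\xi_n$ vary regularly with index $1/\alpha$, and are chosen so that $nD(1/b_n)\to1$ [see Ibragimov and Linnik (1971), Section 2.6]. One of the following two conditions is assumed throughout.

(C.1) $c_j=j^{H-1-1/\alpha}R(j)$ for $j\ge1$, where $0<H<1$, $H\ne1/\alpha$ and $R$ varies slowly. If $H<1/\alpha$, then also $\sum_{j\ge0}c_j=0$. Here $\gamma_n=n^{H-1/\alpha}R(n)b_n$.

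(C.2) $1<\alpha\le2$, $\sum_j|c_j|<\infty$ and $\sum_jc_j\ne0$. Here $H=1/\alpha$ and $\gamma_n=(\sum_jc_j)b_n$.

Our arguments do not use the customary normalization $c_0=1$. We may therefore suppose that $\gamma_n>0$, changing the signs of $\gamma_n$ and of all the $c_j$ if necessary. The following limit theorem is also the starting point of the original proof.

PROPOSITION 1 [Kasahara and Maejima (1988), Theorems 5.1–5.3]. *Under* (C.1) *or* (C.2), *and with the appropriate constant $\sigma$, one has $\gamma_n^{-1}S_{[nt]}\to\Lambda(t)$ in the sense of finite-dimensional distributions.*

We use two facts on regular variation [Bingham, Goldie and Teugels (1987), Theorems 1.5.6 and 1.5.11]. The first is Potter's bound: if $r$ varies regularly at $0$ or at $\infty$ with index $\rho$, and $\epsilon>0$, then

$$
r(y)/r(z)\ge\tfrac12\min\{(y/z)^{\rho-\epsilon},(y/z)^{\rho+\epsilon}\}
$$

for all positive $y,z$ near that point. Fix $p$ with $1<p<\min\{2,1/H\}$. Since $\gamma_n$ has index $H<1/p$,

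$$
\gamma_m/\gamma_n\ge d\,(m/n)^{1/p},\qquad1\le m\le nt_0. \tag{5}
$$

The second is Karamata's theorem. With $g(l)=c_0+\dots+c_l$, it gives $g(l)\sim(H-1/\alpha)^{-1}\gamma_l/b_l$ under (C.1). Under (C.2) we plainly have $g(l)\sim\gamma_l/b_l$. In both cases there is thus a $\kappa>0$ such that, for all large $m$,

$$
|g(l)|\ge\kappa\gamma_m/b_m,\qquad m/4\le l\le m. \tag{6}
$$

**3. Statements and discussion of the results.** The two theorems are numbered as in Jeganathan (2004). The first is the main one.

THEOREM 2. *Let* (C.1) *or* (C.2) *hold, together with Cramér's condition $\limsup_{|v|\to\infty}|\psi(v)|<1$. Let $f$ be integrable, with*

$$
\lim_{\delta\downarrow0}\int\big(M_{f,\delta}(y)-m_{f,\delta}(y)\big)\,dy=0. \tag{7}
$$

*If $\beta_n\to\infty$ and $\beta_n/n\to0$, then the process* (1), *indexed by $(t,x)$, converges to $(\int f)L(t,-x)$ in the sense of finite-dimensional distributions.*

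REMARK 1. The original statement assumes (7) and the integrability of $M_{|f|,\eta}$ and $M_{f^2,\eta}$ for some $\eta>0$. Since $|f|\le M_{|f|,\eta}$, it is contained in the statement above.

For smoother innovations, condition (7) can be dropped.

THEOREM 3. *Let* (C.1) *or* (C.2) *hold, and let $f$ be integrable. The conclusion of Theorem 2 remains true in each of the following cases.*

(i) *The law of $\xi_1$ has a nonzero absolutely continuous component, and $f$ is bounded.*

(ii) *Cramér's condition holds, and there is an $n_0\ge1$ such that $\prod_{l=0}^{n_0-1}\psi(g(l)v)$ is integrable in $v$ and the sum of the terms with $k<n_0$ in* (1) *tends to $0$ in probability.*

Cramér's condition also holds in case (i), by the Riemann–Lebesgue lemma. In case (ii) the original assumption that $f^2$ is integrable is not needed.

REMARK 2. Theorem 3 of Jeganathan (2004) is worded more widely in two respects, neither of which concerns Theorem 2.

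In (i) it asks only that some convolution power of the law of $\xi_1$ have an absolutely continuous component, although the proof (Lemma 16 there) is written for the first power. The wider statement is false, as Section 7 shows.

In (ii) it does not list Cramér's condition. The proof (Lemma 18 there) assumes that a power of $|\psi|$ is integrable, which implies Cramér's condition, so that case is covered above. We do not decide whether Cramér's condition can be omitted from (ii).

**4. Proofs of the theorems.** The assumptions of Theorem 2 or of Theorem 3 are in force in Sections 4–6. Let $q=n_0$ under Theorem 3(ii), and $q=1$ otherwise. Suppressing $(t,x)$, put

$$
Y_k=\gamma_n^{-1}S_k+x,\qquad A_n(h)=\frac1n\sum_{k=q}^{[nt]}h(Y_k),\qquad A(h)=\int_0^th(\Lambda(s)+x)\,ds.
$$

We have to find the limit of $A_n(f_{\beta_n})$. The two estimates needed are stated now and proved in Section 6.

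PROPOSITION 4. (i) *If $h\in C_c^\infty(\mathbb R)$ or $h=\phi$, then*

$$
E\Big[\big(A_n(h_\lambda)-\widehat h(0)A_n(\phi_a)\big)^2\Big]\le C_h\Big(a^{1-p}+\frac\lambda n\Big),\qquad0<a\le\lambda\le n.
$$

(ii) *If $h\in C_c^\infty(\mathbb R)$, then $\limsup_nE[A_n(|f-h|_{\beta_n})]\le C\|f-h\|_1$.*

A fixed test function is handled by the usual method of moments.

LEMMA 5. *If $h$ is bounded and continuous, then the mixed moments and the finite-dimensional distributions of $A_n(h)$, indexed by $(t,x)$, converge to those of $A(h)$.*

PROOF. Up to a uniform error $O(1/n)$, $A_n(h)$ equals $\int_0^th(\gamma_n^{-1}S_{[ns]}+x)\,ds$. A mixed moment of such integrals is the integral of $E\prod_lh(\gamma_n^{-1}S_{[ns_l]}+x_l)$ over a bounded box. It converges to the corresponding moment for $\Lambda$, by Proposition 1 and bounded convergence. The variables are uniformly bounded, so convergence of moments implies convergence in law. $\square$

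LEMMA 6. *There is a measurable process $L$ satisfying* (3) *and* (4), *and $A(\phi_a)\to L(t,-x)$ in $\mathbf L^2$ as $a\to\infty$.*

PROOF. Take $h=\phi$ in Proposition 4(i) and let $n\to\infty$. By Lemma 5, applied to $\phi_\lambda-\phi_a$,

$$
E\big[(A(\phi_\lambda)-A(\phi_a))^2\big]\le Ca^{1-p},\qquad a\le\lambda.
$$

Hence $A(\phi_a)$ converges in $\mathbf L^2$, uniformly in $x$. For each $(t,x)$ it also converges almost surely along $a=2^j$, so $L(t,-x)=\limsup_jA(\phi_{2^j})$ is a jointly measurable version of the limit. The map $x\mapsto L(t,x)$ is continuous into $\mathbf L^2$, being a uniform limit of such maps.

For continuous $w$ with compact support,

$$
\int w(x)\int_0^t\phi_a(\Lambda(s)-x)\,ds\,dx=\int_0^t(w*\phi_a)(\Lambda(s))\,ds.
$$

Letting $a\to\infty$ gives $\int w(x)L(t,x)\,dx=\int_0^tw(\Lambda(s))\,ds$ almost surely. A countable measure-determining family of such $w$ yields (3). The average in (4) therefore equals $\eta^{-1}\int_x^{x+\eta}L(t,y)\,dy$, which tends to $L(t,x)$ by continuity in $\mathbf L^2$. $\square$

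PROOF OF THEOREMS 2 AND 3. For $h\in C_c^\infty(\mathbb R)$ and $a>0$, Proposition 4 gives

$$
\limsup_{n\to\infty}E\big|A_n(f_{\beta_n})-\widehat h(0)A_n(\phi_a)\big|\le C\|f-h\|_1+C_ha^{(1-p)/2}.
$$

Choose a sequence of pairs $(h,a)$ with $h\to f$ in $L^1(\mathbb R)$, and with $a\to\infty$ so fast that the right side tends to $0$. For each pair, $\widehat h(0)A_n(\phi_a)$ converges to $\widehat h(0)A(\phi_a)$ in finite-dimensional distributions, by Lemma 5. Along the sequence of pairs, $\widehat h(0)A(\phi_a)\to(\int f)L(t,-x)$ in $\mathbf L^2$, by Lemma 6. Testing against bounded Lipschitz functions of finitely many coordinates $(t,x)$ gives the conclusion. $\square$

**5. Auxiliary results for Proposition 4.** Let $\mathcal F_j=\sigma(\xi_l:l\le j)$. For $0\le m\le k$, collecting the coefficients of the last $m$ innovations gives

$$
S_k=\sum_{l=0}^{m-1}g(l)\xi_{k-l}+(\text{an }\mathcal F_{k-m}\text{-measurable variable}). \tag{8}
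$$

The first sum is independent of $\mathcal F_{k-m}$. Its characteristic function is bounded in modulus by

$$
\chi_m(v)=\prod_{m/2\le l<m}|\psi(g(l)v)|,
$$

where an empty product equals $1$.

LEMMA 7. *For all $m\ge1$ and all real $v$,*

$$
\chi_m(v)\le C\exp\{-d|\gamma_mv|^{\alpha/2}\}+Ce^{-dm}.
$$

PROOF. Since $\chi_m\le1$, we may assume that $m$ is large and $|\gamma_mv|\ge1$. By Potter's bound there is a $\delta>0$ such that

$$
D(y)\ge\tfrac12(y/z)^{\alpha/2}D(z),\qquad0<z\le y\le\delta.
$$

Cramér's condition gives $\inf_{y\ge\delta}D(y)>0$, because $D$ is continuous and a positive zero of $D$ would make $D$ periodic.

Take $z=\kappa/b_m$, so that $mD(z)\to\kappa^\alpha$, and $y=|g(l)v|$ with $m/2\le l<m$. By (6), $y/z\ge|\gamma_mv|\ge1$. Whether or not $y\le\delta$, we obtain

$$
D(g(l)v)\ge d\min\{|\gamma_mv|^{\alpha/2}/m,\,1\}.
$$

Now multiply the inequalities $|\psi|\le e^{-D}$ over the $[m/2]$ values of $l$. $\square$

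The next lemma is the main step. It shows where the weight (2) comes from.

LEMMA 8. *Let $h$ be real and continuous, with $h$ and $\widehat h$ integrable, and put*

$$
N_n(h)=\int|\widehat h(u)|\big(\min\{1,|u|^{-p}\}+n^{-1}\big)\,du.
$$

*Then*

$$
|E[A_n(h)]|\le CN_n(h),\qquad E[A_n(h)^2]\le CN_n(h)\,E[A_n(|h|)]. \tag{9}
$$

PROOF. Fourier inversion and (8) give, for $j,m\ge0$,

$$
\big|E[h(Y_{j+m})\mid\mathcal F_j]\big|\le\int|\widehat h(u)|\,\chi_m(u/\gamma_n)\,du.
$$

By Lemma 7, (5), and comparison of a sum of decreasing terms with an integral,

$$
\frac1n\sum_{m=0}^{[nt_0]}\chi_m(u/\gamma_n)\le\frac Cn+C\int_0^{t_0}\exp\{-d|us^{1/p}|^{\alpha/2}\}\,ds\le\frac Cn+C\min\{1,|u|^{-p}\}.
$$

For $|u|\ge1$ the last step is the substitution $s'=|u|^ps$. Consequently, for every $j\ge0$,

$$
\frac1n\sum_{k=j}^{[nt]}\big|E[h(Y_k)\mid\mathcal F_j]\big|\le CN_n(h). \tag{10}
$$

The case $j=0$ gives the first assertion. For the second, note that

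$$
A_n(h)^2\le\frac2{n^2}\sum_{j=q}^{[nt]}h(Y_j)\sum_{k=j}^{[nt]}h(Y_k).
$$

Take expectations, condition the $j$th term on $\mathcal F_j$, and apply (10). $\square$

Since $\widehat{h_\lambda}(u)=\widehat h(u/\lambda)$ and $p>1$, the first inequality in (9) implies

$$
|E[A_n(h_\lambda)]|\le C\|h\|_1+C\frac\lambda n\|\widehat h\|_1. \tag{11}
$$

The last lemma is needed only for Theorem 3.

LEMMA 9. *Under the assumptions of Theorem 3, for every function $w\ge0$ and every $k\ge q$,*

$$
E[w(S_k)]\le C\gamma_k^{-1}\|w\|_1+Ce^{-dk}\sup w.
$$

*In case* (ii) *the second term can be omitted.*

PROOF. It is enough to treat large $k$. Indeed, for a fixed $k\ge q$ the claim is trivial in case (i), and in case (ii) $S_k$ has a bounded density by (8).

Put $U_k=\sum_{0\le l<k/2}g(l)\xi_{k-l}$. We split its law into positive measures $\rho_k+\rho_k'$ such that

$$
\|\widehat\rho_k\|_1\le Ck^C,\qquad\rho_k'(\mathbb R)\le Ce^{-dk}.
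$$

In case (ii) we can take $\rho_k'=0$ once $k\ge2n_0$.

In case (i), write the law of $\xi_1$ as a mixture $\theta\nu+(1-\theta)\nu'$, where $0<\theta<1$ and $\nu$ has a bounded density. Then $\widehat\nu\in L^2$. Generate each innovation by tossing a coin to choose between $\nu$ and $\nu'$. Let $\rho_k$ be the part of the law of $U_k$ on the event that at least two of the variables $\xi_{k-l}$, $k/4\le l<k/2$, are drawn from $\nu$. The complementary event has probability at most $Ce^{-dk}$. Conditioning on the coins, and applying the Cauchy–Schwarz inequality and (6) to two such factors, we get $\|\widehat\rho_k\|_1\le\|\widehat\nu\|_2^2\,b_k/(\kappa\gamma_k)\le Ck^C$.

By (8), $S_k-U_k$ is independent of $U_k$, and its characteristic function is bounded in modulus by $\chi_k$. By Lemma 7, the convolution of its law with $\rho_k$ has a density bounded by

$$
\int|\widehat\rho_k(v)|\chi_k(v)\,dv\le C\gamma_k^{-1}+Ck^Ce^{-dk}\le C\gamma_k^{-1}.
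$$

The rest of the law of $S_k$ has mass $\rho_k'(\mathbb R)$. $\square$

**6. Proof of Proposition 4.** (i) Put $w=h_\lambda-\widehat h(0)\phi_a$. Then $|w|\le C_h(\phi_\lambda+\phi_a)$, so $E[A_n(|w|)]\le C_h$ by (11). The transform $\widehat w(u)=\widehat h(u/\lambda)-\widehat h(0)\widehat\phi(u/a)$ vanishes at $0$. Since $a\le\lambda$, it satisfies

$$
|\widehat w(u)|\le C_h\min\{1,|u|/a\},\qquad\|\widehat w\|_1\le C_h\lambda.
$$

As $1<p<2$, it follows that

$$
N_n(w)\le C_h\int\min\{1,|u|/a\}\,|u|^{-p}\,du+C_h\frac\lambda n\le C_h\Big(a^{1-p}+\frac\lambda n\Big).
$$

The second inequality in (9) proves (i).

(ii) Put $F=|f-h|$, and consider first Theorem 2. We have

$$
F\le M_{F,\delta}\le F+(M_{f,\delta}-m_{f,\delta})+(M_{h,\delta}-m_{h,\delta}).
$$

Both $f$ and $h$ satisfy (7), so $\|M_{F,\delta}\|_1\to\|F\|_1$ as $\delta\downarrow0$. For small $\delta$, let $W=2M_{F,\delta}*\phi_{1/\delta}$. This function is continuous and integrable, and $\widehat W$ is integrable. Moreover $W\ge F$, because $M_{F,\delta}\ge F(y)$ on $[y-\delta,y+\delta]$ and $\int_{-1}^1\phi>1/2$. By (11) and $\beta_n/n\to0$,

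$$
\limsup_nE[A_n(F_{\beta_n})]\le\limsup_nE[A_n(W_{\beta_n})]\le C\|M_{F,\delta}\|_1.
$$

Letting $\delta\downarrow0$ proves (ii) in this case.

Under Theorem 3, apply Lemma 9 to $w(y)=F_{\beta_n}(\gamma_n^{-1}y+x)$ and use (5). This gives

$$
E[A_n(F_{\beta_n})]\le C\|F\|_1\,\frac1n\sum_{k=1}^{[nt_0]}\Big(\frac nk\Big)^{1/p}+C\frac{\beta_n}n\sup F.
$$

The first term is at most $C\|F\|_1$, since $p>1$. The second tends to $0$ in case (i) of that theorem and is absent in case (ii). $\square$

The proofs of Theorems 2 and 3 are now complete.

**7. The example announced in Remark 2.** We use the theorem of Jessen and Wintner (1935): the law of a convergent series of independent discrete random variables is either absolutely continuous or carried by a Lebesgue null set.

PROPOSITION 10. *There are bounded centered innovations for which $\xi_1+\xi_2$ has a nonzero absolutely continuous component, coefficients satisfying* (C.2) *with $c_0=1$, and a Borel null set $B$, such that $P(S_k\in B)\ge1/3$ for all $k\ge1$.*

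Given this, take $f=\mathbb I_B$, $\beta_n=\gamma_n$, $t=1$ and $x=0$. Then (1) is $\gamma_n$ times a $[0,1]$-valued variable with mean at least $1/3$. It does not tend to $0$ in probability, although $\int f=0$.

PROOF. Let $Q_l=1!\,2!\cdots l!$, and let $\epsilon_l$ be independent and uniform on $\{0,\dots,l!-1\}$. Then $\sum_{l\ge1}\epsilon_l/Q_l$ is uniform on $[0,1]$. Let $\zeta_0$ and $\zeta_1$ be the subseries over even and odd $l$. Toss independent fair coins $\tau_j\in\{0,1\}$ and, given the coins, let the $\xi_j$ be independent copies of $\zeta_{\tau_j}-1/4$. These variables are bounded and centered, and $\xi_1+\xi_2$ is uniform given $\tau_1\ne\tau_2$.

For even $l$, the variable $Q_l\zeta_0$ is an integer plus $o(1)$, while $Q_l\zeta_1$ is a multiple of $l!$ plus $\epsilon_{l+1}/(l+1)!+o(1)$. Hence, as $l\to\infty$ through even values,

$$
E[e^{2\pi irQ_l\zeta_0}]\to1\quad(r\in\mathbb Z),\qquad E[e^{2\pi irQ_l\zeta_1}]\to\int_0^1e^{2\pi iry}\,dy\ne0\quad(r\in\mathbb Q\setminus\mathbb Z).
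$$

Consider a sum $\sum_{j=0}^Ja_j\xi_j$ with rational coefficients and $a_0=1$, and condition on the coins. Let $s\mathbb Z$ be the group generated by $\{a_j:\tau_j=0\}$, and suppose that

$$
\tau_0=0,\qquad a_j\notin s\mathbb Z\ \text{ whenever }\tau_j=1. \tag{12}
$$

Then the conditional characteristic function of the sum does not tend to $0$ along the points $2\pi Q_l/s$. By the Riemann–Lebesgue lemma and the Jessen–Wintner theorem, the conditional law is carried by a null set.

Fix $k$ and a finitely supported rational sequence $c$ with $c_0=1$. Then $S_k$ has the law of such a sum, where

$$
\sum_ja_jz^j=(1+z+\dots+z^{k-1})\sum_jc_jz^j.
$$

Take $J$ larger than the degree. For each pair $1\le j<j'\le J$ with $j\equiv j'\pmod k$, add $(z^j-z^{j'})/p_{jj'}$ to this polynomial, where the $p_{jj'}$ are distinct large primes. Each added term is divisible by $z(1+\dots+z^{k-1})$. The operation thus amounts to an arbitrarily small change of $c$ in $\ell^1$ that keeps $c_0=1$.

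Afterwards $p_{jj'}$ divides the denominators of $a_j$ and $a_{j'}$ and of no other coefficient. So (12) holds if $\tau_0=0$ and every residue class modulo $k$ contains at least two indices $j\in[1,J]$ with $\tau_j=1$. For large $J$ this event has probability greater than $1/3$.

In the complete metric space $\{c\in\ell^1:c_0=1\}$, let $\mathcal O_{k,m}$ be the set of $c$ for which $P(S_k\in V)>1/3$ for some open set $V$ of Lebesgue measure less than $2^{-m}$. We have just shown that $\mathcal O_{k,m}$ is dense. It is open because the law of $S_k$ depends weakly continuously on $c$. By Baire's theorem, some $c$ with $\sum_jc_j>0$ belongs to every $\mathcal O_{k,m}$. If $V_{k,m}$ are the corresponding open sets, then $B=\bigcup_k\limsup_mV_{k,m}$ has the required properties. $\square$
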